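\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nca}{\mathsf{NCA}}
\newcommand{\lv}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Improved Upper and Lower Bounds\\ for Nearest Common Ancestor Labeling Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A labeling scheme for nearest common ancestors gives distinct binary strings to the nodes of a rooted tree, so that the strings of two nodes alone determine the string of their nearest common ancestor. For trees on $n$ nodes, the best known scheme uses $2.318\log n$ bits. It is due to Gawrychowski, Kuhn, {\L}opusza\'nski, Panagiotou, and Su [SODA 2018], and comes from a minor-universal tree, that is, a tree containing all trees on $n$ nodes as topological minors. The best known lower bound is $1.008\log n$, by Alstrup, Halvorsen, and Larsen [SODA 2014].

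We improve both bounds. First, we construct a minor-universal tree of size $\Oh(n^{2.311})$, which gives labels of length $2.311\log n+\Oh(1)$. The earlier recursion builds a universal tree out of smaller universal trees. We replace most of these by pairs of cheaper trees that cannot both perform badly on the same input. Second, we prove that every scheme, whether or not it comes from a universal tree, needs $1.28\log n-\Oh(1)$ bits, and $1.15\log n-\Oh(1)$ bits already for binary trees. Finally, we exhibit a class of trees on which labeling schemes are polynomially more economical than minor-universal trees. The optimal constant remains open.
\end{abstract}

\section{Introduction}

The nearest common ancestor (NCA) of two nodes in a rooted tree can be found in constant time with a centralized structure of linear size~\cite{HT84}. A labeling scheme is the distributed counterpart of such a structure. An encoder sees the tree and gives each node its own binary string, called a label. A decoder sees two labels, but not the tree, and has to output the label of the NCA. The cost of a scheme is the length of its longest label.

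If the decoder has to output a name fixed in advance, then $\Theta(\log^2 n)$ bits\footnote{Logarithms are in base 2.} are necessary and sufficient~\cite{Peleg05}. When the encoder chooses the names, as it does here, Alstrup, Gavoille, Kaplan, and Rauhe~\cite{AGKR04} achieved $\Oh(\log n)$ bits, so the question is the leading constant. For the easier ancestry queries this constant is~1~\cite{FK16}. Alstrup, Halvorsen, and Larsen~\cite{AHL14} proved that for NCA it lies between $1.008$ and $2.772$.

Gawrychowski and {\L}opusza\'nski~\cite{GL17} and, independently, Kuhn, Panagiotou, and Su~\cite{KPS17} lowered the upper bound to $2.318$, and to $1.894$ for binary trees; the two papers were merged into~\cite{GKLPS18}. They construct a single tree into which every tree on $n$ nodes embeds with the NCA relation preserved, and label each node with the identifier of its image. Related universal trees had appeared in~\cite{HWY10,YCW99}. Both groups arrived at essentially the same recursion, whose exponent after optimization is $2.3175\ldots$~\cite{KPS17}. It is also shown in~\cite{GL17} that such a minor-universal tree has $\Omega(n^{2.174})$ nodes, but this does not constrain arbitrary schemes. To our knowledge, none of these bounds has been improved since.

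\subsection{Our Results}

Our first result shows that the recursion of~\cite{GL17,KPS17} does not give the optimal exponent.

\begin{theorem}\label{thm:upper}
There is a minor-universal tree of size $\Oh(n^{2.311})$ for rooted trees on $n$ nodes. Hence there is an NCA labeling scheme with labels of length $2.311\log n+\Oh(1)$.
\end{theorem}

The proof is in Section~\ref{sec:upper}. In Section~\ref{sec:decoding} we note that the decoding time can be made constant at the cost of $o(\log n)$ additional bits. Our second result, proved in Section~\ref{sec:lower}, makes no assumption on the scheme.

\begin{theorem}\label{thm:lower}
Every NCA labeling scheme for rooted trees on $n$ nodes uses a label of length at least $1.28\log n-\Oh(1)$. For binary trees, it uses a label of length at least $1.15\log n-\Oh(1)$.
\end{theorem}

The argument of~\cite{AHL14} needs nodes with three children, and we know of no earlier bound with a constant above 1 for binary trees. Table~\ref{tbl:results} compares the old and the new bounds.

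\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{\bf Lower bound} & \multicolumn{2}{c}{\bf Upper bound}\\
{\bf Trees} & previous & new & previous & new\\
\hline
Binary & $1$ & $1.15$ & $1.894$~\cite{GKLPS18} & --\\
General & $1.008$~\cite{AHL14} & $1.28$ & $2.318$~\cite{GKLPS18} & $2.311$\\
\hline
\end{tabular}
\caption{The coefficient of $\log n$ in the length of NCA labels.}
\label{tbl:results}
\end{table}

We do not determine the optimal constant, either for labels or for minor-universal trees. The gain in the upper bound is small, and it relies on nodes of large degree, so it gives nothing for binary trees. Appendix~\ref{sec:separation} points to one difficulty in closing the gap. On the class of trees behind both Theorem~\ref{thm:lower} and the $\Omega(n^{2.174})$ bound of~\cite{GL17}, labels of length $2.1\log n+\Oh(1)$ suffice. Thus these instances cannot give a matching lower bound, and a scheme for a given class cannot always be replaced by an equally good minor-universal tree, which was asked in~\cite{KPS17}.

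\subsection{Our Techniques}

Suppose that the subtrees below a node have total size $x$. The earlier constructions place the $k$-th largest of them in a universal tree for size $x/k$. We observe that it is enough for each subtree of size $w$ to fit in \emph{some} $\lfloor x/w\rfloor$ of the available trees. For large $k$, consecutive trees in this list have nearly the same capacity, so we can alternate between two different designs, $A$ and $B$, and ask only that they work well on average.

To profit from this, consider how a long path is embedded. In effect, the weight hanging off each of its nodes is rounded down to a geometric grid of ratio 2, and the worst inputs are those that lose nothing in the rounding. We give $A$ and $B$ different grids, so that no input is worst for both. Averaging over shifted geometric grids is a familiar device in online and approximation algorithms. The work here is to preserve its benefit through the recursion, because $A$ and $B$ may embed the same tree along different paths, and may rescale their grids by different factors on the way.

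For the lower bound, we start from an observation of~\cite{AHL14}: the leaf labels shared by two trees induce a common topological minor. That paper applies it to trees in which all nodes on a level have the same degree, 2 or 3, with degree sequences far apart in edit distance. We instead build the levels from the caterpillars used in~\cite{GL17}, chosen at random from a heavy-tailed distribution. A linear recurrence bounds the expected size of a common minor of two such trees, and the Cauchy--Schwarz inequality turns this into a bound on the number of labels.

\section{Preliminaries}

All trees are rooted and unordered. We write $T^v$ for the subtree rooted at $v$, and $\lv{T}$ for the number of \emph{leaves} of $T$. The \emph{branches} of $T$ are the subtrees rooted at the children of its root.

An \emph{embedding} of $T$ in $H$ is an injective map $f$ from the nodes of $T$ to those of $H$ with $f(\nca(u,v))=\nca(f(u),f(v))$ for all $u,v$. Nothing embeds in the empty tree. If the branches of $T$ embed in distinct branches of $H$, then $T$ embeds in $H$. A tree is \emph{minor-universal} for a class if all members of the class embed in it. Such a tree on $L$ nodes gives a labeling scheme with labels of length $\lceil\log L\rceil$.

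A tree is \emph{reduced} if no node has exactly one child. Adding a leaf below every node with one child shows that each tree on $n$ nodes embeds in a reduced tree with at most $n$ leaves. An embedding of a reduced tree in $H$ sends inner nodes to nodes with at least two children, and we may assume that it sends leaves to leaves. We can therefore suppress all nodes of $H$ with one child, which leaves fewer than $2\lv{H}$ nodes. So for Theorem~\ref{thm:upper} it suffices to find a tree with $\Oh(n^{2.311})$ leaves in which all reduced trees with at most $n$ leaves embed.

\section{A Smaller Minor-Universal Tree}\label{sec:upper}

\subsection{The Construction}

For every real $x>0$ we define three trees $U(x)$, $A(x)$, $B(x)$ by mutual recursion, using two auxiliary objects. The first is the list of trees
\[
F(x):\quad U(x),\ U(x/2),\ \ldots,\ U(x/5),\quad\text{and}\quad A(0.81x/k),\ B(0.908x/k)\quad\text{for } k=6,8,10,\ldots
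\]
We write $F^-(x)$ for this list without $U(x)$. The second is the \emph{block} $P(x)$, a path with trees attached to it. It is empty for $x<1/2$. Otherwise it consists of a copy of $P(x/2)$, then a central node, and then another copy of $P(x/2)$. The members of $F(x)$ are attached below the central node, and we say that this node \emph{carries} $F(x)$.

The trees $U(x)$, $A(x)$, $B(x)$ are empty for $x<1/2$. Otherwise each has a node called the \emph{junction}. Below the junction we attach a \emph{core} and a list of \emph{side trees}, ignoring empty ones. Above it we put a block, so that the junction is a child of the lowest node of the path of the block. If the block is empty, the junction is the root.
\begin{center}
\begin{tabular}{llll}
\hline
Tree & Core & Side trees & Block\\
\hline
$U(x)$ & $U(0.66x)$ & $F^-(x)$ & $P(0.34x)$\\
$A(x)$ & $B(3x/4)$ & $A(x/2),A(x/3),A(x/4),\ldots$ & $P(x/4)$\\
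$B(x)$ & $A(2x/3)$ & $B(x/2),B(x/3),B(x/4),\ldots$ & $P(x/3)$\\
\hline
\end{tabular}
\end{center}
Every tree used in the definition for $x$ has parameter at most $3x/4$, so the recursion terminates and the trees are finite. With the list $U(x),U(x/2),U(x/3),\ldots$ in place of $F(x)$, the first row would be, up to rounding, the construction of~\cite{GL17,KPS17}.

The construction is \emph{monotone}: if $x\le x'$, then $A(x)$ embeds in $A(x')$, and likewise for $B$ and $U$. Indeed, the junction and the block nodes for $x$ have counterparts for $x'$ in the same order, and by induction every attached tree embeds in its counterpart.

Call a reduced tree $T$ \emph{good} if it has both of the following properties.
\begin{enumerate}
\item[(G1)] $T$ embeds in $U(x)$ for every $x\ge\lv{T}$.
\item[(G2)] If $T$ embeds in neither $A(x)$ nor $B(y)$, then $\lv{T}\ge x/2+2y/3$.
\end{enumerate}
For $x=y$, property (G2) says that the two trees together handle inputs larger by a factor of $7/6$ than their parameter. This is the source of the improvement. We will prove that a reduced tree is good whenever all its proper subtrees are, so that by induction all reduced trees are good.

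\subsection{Embedding in \texorpdfstring{$U(x)$}{U(x)}}

\begin{lemma}\label{lem:forest}
Let $T_1,\ldots,T_d$ be good trees with $\lv{T_1}\ge\ldots\ge\lv{T_d}$ and at most $x$ leaves in total. Then $T_1,\ldots,T_d$ embed in distinct members of $F(x)$, and $T_2,\ldots,T_d$ embed in distinct members of $F^-(x)$.
\end{lemma}

\begin{proof}
We claim that a good tree $T$ with $w$ leaves embeds in at least $\lfloor x/w\rfloor$ members of $F(x)$. If $x/w<6$, this follows from (G1). Otherwise $T$ embeds in the first five members. Let $k_A$ and $k_B$ be the smallest even numbers, at least 6, such that $T$ does not embed in $A(0.81x/k_A)$ and in $B(0.908x/k_B)$, respectively. By (G2) and the Cauchy--Schwarz inequality,
\[
\frac{w}{x}>\frac{0.405}{k_A}+\frac{0.605}{k_B}\ge\frac{(\sqrt{0.405}+\sqrt{0.605})^2}{k_A+k_B}=\frac{2}{k_A+k_B}.
\]
So the integer $(k_A+k_B)/2$ is at least $\lfloor x/w\rfloor+1$. The number of members in which $T$ embeds is at least $5+(k_A-6)/2+(k_B-6)/2=(k_A+k_B)/2-1$, which proves the claim.

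Since $\lv{T_i}\le x/i$, the tree $T_i$ embeds in at least $i$ members of $F(x)$, and so in at least $i-1$ members of $F^-(x)$. Both assignments can be made greedily in the order of increasing $i$.
\end{proof}

The next lemma follows~\cite{GL17,KPS17}. The halving argument for blocks goes back to~\cite{HWY10,YCW99}.

\begin{lemma}\label{lem:G1}
If all proper subtrees of a reduced tree $T$ are good, then $T$ satisfies (G1).
\end{lemma}

\begin{proof}
First, if positive integers $w_1,\ldots,w_m$ sum to at most $\ell$, then $P(\ell)$ has $m$ nodes that, from bottom to top, carry $F(g_1),\ldots,F(g_m)$ with $g_i\ge w_i$. To see this for $m\geq 1$, give the central node to the first $i$ with $w_1+\ldots+w_i>\ell/2$, or to $i=m$ if there is none. The numbers on either side of $w_i$ sum to at most $\ell/2$, and we recurse on them.

A single node embeds in every nonempty tree, so let $x\ge\lv{T}\ge2$. Passing to the core as long as possible, we may assume that $\lv{T}>0.66x$. Walk down from the root, always into a branch with the most leaves, and let $v$ be the last node with $\lv{T^v}>0.66x$. It is not a leaf. Map $v$ to the junction. The largest branch of $T^v$ embeds in the core by (G1), and the other branches embed in distinct side trees by Lemma~\ref{lem:forest}.

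For each proper ancestor of $v$, count the leaves in those of its branches that do not contain $v$. These counts sum to less than $0.34x$. By the first paragraph and Lemma~\ref{lem:forest}, the ancestors can be mapped in order to nodes of the block that accommodate these branches.
\end{proof}

\subsection{Embedding in \texorpdfstring{$A(x)$ and $B(x)$}{A(x) and B(x)}}

A \emph{grid} is a set $\Lambda=\{\varphi 2^i: i\in\mathbb{Z}\}$ with $\varphi>0$. Its \emph{milestones} are the elements of $\Lambda\cup3\Lambda$. For a milestone $r$, let $H_\Lambda(r)=A(r)$ if $r\in\Lambda$, and $H_\Lambda(r)=B(r)$ if $r\in3\Lambda$. If $z<r$ are consecutive milestones, then
\[
r-z\in\Lambda\qquad\text{and}\qquad r-z\le z/2.
\]
Moreover, for $r\ge1/2$ the tree $H_\Lambda(r)$ has core $H_\Lambda(z)$, block $P(r-z)$, and side trees $H_{\Lambda/k}(r/k)$ for $k\ge2$.

Thus the trees $H_\Lambda(r)$ are nested. Their junctions and block nodes form one path, infinite upwards, which we call the \emph{spine}. We give the spine nodes increasing \emph{heights}. The junction of $H_\Lambda(r)$ has height $z$. The nodes of its block get heights in $(z,r)$ by bisection: the central node gets the midpoint, and the two copies of the smaller block are treated recursively in the two halves. Consequently:
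\begin{itemize}
\item[$(*)$] If $s\in\Lambda$ and $1/2\le2s\le r-z$, then every number in $(z,r)$ of the form $z+is$, with $i$ an integer, is the height of a node carrying $F(g)$ for some $g\ge2s$.
\end{itemize}
The height of the lowest spine node is the largest milestone below $1/2$.

Let $h_\Lambda(T)$ be the smallest height of a spine node in whose subtree $T$ embeds, or $\infty$ if there is none. For every milestone $r$, including those below $1/2$,
\[
T\text{ embeds in }H_\Lambda(r)\iff h_\Lambda(T)<r.
\]
We distinguish two ways in which the height of a tree can be bounded in terms of its branches.
\begin{itemize}
\item $T$ \emph{steps} in $\Lambda$ from a branch $C$ by $s\in\Lambda$ if
\[
s\le\lv{T}-\lv{C},\qquad s\le h_\Lambda(C)/2,\qquad h_\Lambda(T)\le h_\Lambda(C)+s.
\]
\item $T$ \emph{jumps} in $\Lambda$ to a milestone $r\ge h_\Lambda(T)$ if there is a set $S$ of $k\ge2$ branches such that $h_{\Lambda/k}(C)\ge r/k$ for all $C\in S$.
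\end{itemize}

\begin{lemma}\label{lem:step}
Let $T$ be a reduced tree whose proper subtrees are good, and let $\Lambda$ be a grid. Then $h_\Lambda(T)\le\lv{T}$. Unless $T$ is a single node, it steps or jumps in $\Lambda$.
\end{lemma}

\begin{proof}
We use induction on $T$, for all grids at once. A single node has height below $1/2$. Otherwise, let $C$ be a branch maximizing $y=h_\Lambda(C)$, and put $W=\lv{T}-\lv{C}\ge1$. Let $z\le y<r$ be consecutive milestones, and let $s$ be the largest element of $\Lambda$ with $s\le\min\{W,r-z\}$. Then $s\le z/2\le y/2$. Let $y'$ be the smallest number of the form $z+is$ that exceeds $y$. Since $s$ divides $r-z$, we have $y'\le\min\{y+s,r\}$.

If $h_\Lambda(T)\le y'$, then $T$ steps from $C$ by $s$, and $h_\Lambda(T)\le\lv{C}+W=\lv{T}$. This is always the case when $y'<r$. Indeed, then $2s\le r-z$, so $2s>W$ by the maximality of $s$. By $(*)$ and Lemma~\ref{lem:forest}, the branches other than $C$ embed in distinct trees attached to the node of height $y'$, while $C$ embeds further down the spine.

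It remains to consider $h_\Lambda(T)>y'=r$. Let $z'<r'$ be any consecutive milestones with $r\le z'<h_\Lambda(T)$. The junction at height $z'$ has the core $H_\Lambda(z')$, which we number 1, and the side trees $H_{\Lambda/k}(r'/k)$, which we number $k=2,3,\ldots$. Every branch of $T$ embeds in tree 1, because $y<z'$. By monotonicity, the numbers of the trees in which a given branch embeds form an initial interval. Order the branches by increasing length of this interval. Since $T$ does not embed in the subtree of the junction, for some $k\ge2$ the $k$-th branch does not embed in tree $k$. Then neither do the earlier ones, so there are $k$ branches $C'$ with $h_{\Lambda/k}(C')\ge r'/k$.

By induction each of them has at least $r'/k$ leaves, so $r'\le\lv{T}$. In particular, $h_\Lambda(T)$ is finite. Taking the largest possible $z'$ gives $h_\Lambda(T)\le r'\le\lv{T}$, and $T$ jumps to $r'$.
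\end{proof}

We now compare the heights of one tree in two grids $\Lambda$ and $\Gamma$. Call a pair $\lambda,\mu\ge0$ \emph{admissible} for $(\Lambda,\Gamma)$ if
\[
\lambda s+\mu t\le\max\{s,t\}\qquad\text{for all }s\in\Lambda,\ t\in\Gamma.
\]
For different grids this allows $\lambda+\mu>1$. Choosing $t\in(s/2,s]$ shows that $\lambda+\mu/2\le1$, and symmetrically $\lambda/2+\mu\le1$. In particular $\lambda,\mu\le1$. Moreover, for all $p,p'\ge0$,
\begin{equation}\label{eq:hull}
\lambda p+\mu p'\le\max\{p,\ p',\ \tfrac23(p+p')\}.
\end{equation}
This is immediate if $p'\le p/2$ or $p\le p'/2$. Otherwise $(p,p')=u\cdot(2,1)+v\cdot(1,2)$ with $u,v\ge0$, and the left side is at most $2(u+v)=\frac23(p+p')$.

\begin{lemma}\label{lem:pair}
Let $T$ be a reduced tree whose proper subtrees are good. If $(\lambda,\mu)$ is admissible for $(\Lambda,\Gamma)$, then $\lambda h_\Lambda(T)+\mu h_\Gamma(T)\le\lv{T}$.
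\end{lemma}

\begin{proof}
We use induction on $T$, for all grids and admissible pairs at once. For a single node, both heights are below $1/2$. Otherwise, by Lemma~\ref{lem:step} and symmetry, there are three cases. We use freely that the height of any subtree of $T$, in any grid, is at most its number of leaves.

\medskip\noindent\emph{Case 1: two steps.} Suppose that $T$ steps in $\Lambda$ from $C$ by $s$, and in $\Gamma$ from $C'$ by $t$. If $C=C'$, then induction and admissibility give
\[
\lambda h_\Lambda(T)+\mu h_\Gamma(T)\le\lv{C}+\max\{s,t\}\le\lv{T}.
\]
If $C\ne C'$, then $\frac23(h_\Lambda(T)+h_\Gamma(T))\le h_\Lambda(C)+h_\Gamma(C')\le\lv{T}$, and~\eqref{eq:hull} applies.

\medskip\noindent\emph{Case 2: a jump and a step.} Suppose that $T$ jumps in $\Lambda$ to $r$ with a set $S$ of $k$ branches, and steps in $\Gamma$ from $C$ by $t$. Put $y=h_\Gamma(C)$, $p=y+t$, and $W=\lv{T}-\lv{C}$. We show that $\lambda r+\mu p\le\lv{T}$. Each branch in $S$ has at least $r/k$ leaves, so $r\le\lv{T}$. Also $p\le\lv{T}$, and $t\le y/2$ gives $p\ge3t$ and $\lv{C}\ge y\ge2p/3$. If $k\ge3$ or $C\notin S$, then $W\ge2r/3$, and~\eqref{eq:hull} applies.

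So let $k=2$ and $C\in S$. Since $\Lambda/2=\Lambda$, we have $h_\Lambda(C)\ge r/2$, and the other member of $S$ gives $W\ge r/2$. As $r$ is a milestone, some $s\in\{r/2,r/3\}$ belongs to $\Lambda$.
\begin{itemize}
\item If $t\le s$, then $\lambda s+\mu t\le s$, so $\lambda r/2+\mu t\le r/2\le W$. By induction, $\lambda r/2+\mu y\le\lv{C}$. Adding the two inequalities gives the claim.
\item If $t>s$, then $\lambda s\le(1-\mu)t$, so $\lambda r\le3\lambda s\le(1-\mu)p$. Hence $\lambda r+\mu p\le p\le\lv{T}$.
\end{itemize}

\medskip\noindent\emph{Case 3: two jumps.} Suppose that $T$ jumps in $\Lambda$ to $r$ with a set $S$ of $k$ branches, and in $\Gamma$ to $r'$ with a set $S'$ of $k'$ branches. By symmetry, assume that $q=k'/k\le1$. Put
\[
\lambda'=\max\{0,\ 1-(1-\lambda)/q\}.
\]
Then $\lambda'\le\lambda$ and $q\lambda'+1-q\ge\lambda$.

We claim that $(\lambda',\mu)$ is admissible for $(\Lambda/k,\Gamma/k')$. After scaling by $k$, we need $\lambda's+\mu t/q\le\max\{s,t/q\}$ for all $s\in\Lambda$ and $t\in\Gamma$. This is clear if $\lambda'=0$, so let $\lambda'>0$. If $t\le s$, then $\mu t\le(1-\lambda)s=q(1-\lambda')s$, and the left side is at most $s$. If $t>s$, then $\lambda's\le\lambda s\le(1-\mu)t/q$, and the left side is at most $t/q$.

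By induction, a branch in $S\cap S'$ has at least $\lambda'r/k+\mu r'/k'$ leaves. A branch in $S'\setminus S$ has at least $r'/k'\ge\mu r'/k'$ leaves, and a branch in $S\setminus S'$ has at least $r/k$. Since $|S\cap S'|\le k'$ and $\lambda'\le1$,
\[
\lv{T}\ge\mu r'+(k'\lambda'+k-k')\,\frac{r}{k}=\mu r'+(q\lambda'+1-q)\,r\ge\mu r'+\lambda r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:G2}
If all proper subtrees of a reduced tree $T$ are good, then $T$ satisfies (G2).
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\Gamma$ be the grids containing $x$ and $y/3$, respectively, so that $A(x)=H_\Lambda(x)$ and $B(y)=H_\Gamma(y)$. If $T$ embeds in neither tree, then $h_\Lambda(T)\ge x$ and $h_\Gamma(T)\ge y$. By Lemma~\ref{lem:step}, $\lv{T}\ge\max\{x,y\}$. This is enough when $x\ge4y/3$ or $x\le2y/3$.

Otherwise $\rho=3x/(4y)$ lies in $(1/2,1)$. Put $\lambda=2-1/\rho$ and $\mu=2-2\rho$. For $s\in\Lambda$ and $t\in\Gamma$, the ratio $s/t$ is $\rho$ times a power of two, so either $s\le\rho t$ or $t\le s/(2\rho)$. Since $\lambda\rho+\mu=1$ and $\lambda+\mu/(2\rho)=1$, the pair is admissible. Lemma~\ref{lem:pair} gives
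\[
\lv{T}\ge\lambda x+\mu y=(2x-4y/3)+(2y-3x/2)=x/2+2y/3.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:G1} and~\ref{lem:G2}, all reduced trees are good. In particular, every reduced tree with at most $n$ leaves embeds in $U(n)$.

\subsection{The Size}

The following lemma completes the proof of Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:size}
Let $c=2.311$, $a=1.196$, and $b=1.145$. For every $x>0$,
\[
\lv{U(x)}\le(4x)^c,\qquad\lv{A(x)}\le a(4x)^c,\qquad\lv{B(x)}\le b(4x)^c.
\]
\end{lemma}

\begin{proof}
Put $\eta=1.4203$ and $G=1/(1-2^{1-c})$, and let $\zeta$ be the Riemann zeta function. We use the following values, all rounded up.
\begin{align*}
\zeta(c)&\le1.42662, & G&\le1.67517, & 3^{-c}&\le0.07896,\\
\textstyle\sum_{k=1}^{5}k^{-c}&\le1.34534, & \textstyle\sum_{k\ge3}(2k)^{-c}&\le0.04537, & 4^{-c}&\le0.04062,\\
0.81^c&\le0.61449, & 0.66^c&\le0.38280, & (3/4)^c&\le0.51437,\\
0.908^c&\le0.80009, & 0.34^c&\le0.08266, & (2/3)^c&\le0.39180.
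\end{align*}
They give four strict inequalities:
\begin{align}
\textstyle\sum_{k=1}^{5}k^{-c}+(0.81^c\,a+0.908^c\,b)\sum_{k\ge3}(2k)^{-c}&<1.42026<\eta,\label{eq:F}\\
0.66^c+(\eta-1)+\eta G\cdot0.34^c&<0.99978<1,\label{eq:U}\\
(3/4)^c\,b+(\zeta(c)-1)\,a+\eta G\cdot4^{-c}&<1.19585<a,\label{eq:A}\\
(2/3)^c\,a+(\zeta(c)-1)\,b+\eta G\cdot3^{-c}&<1.14495<b.\label{eq:B}
\end{align}

We use induction along the recursive definition. The claim is trivial for $x<1/2$. By~\eqref{eq:F}, the inductive bounds for the members of a list $F(\ell)$ sum to at most $\eta(4\ell)^c$, and those for $F^-(\ell)$ to at most $(\eta-1)(4\ell)^c$. A block $P(\ell)$ has at most $2^i$ nodes carrying $F(\ell/2^i)$, for each $i\ge0$, so it contributes at most $\eta G(4\ell)^c$ leaves. The junction is a leaf only if the core is empty. In that case the core still has parameter above $1/4$, so its inductive bound is at least 1 and pays for the junction. Summing over the core, the side trees, and the block, the three claims follow from~\eqref{eq:U}, \eqref{eq:A}, and~\eqref{eq:B}.
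\end{proof}

\section{Lower Bound for Labeling Schemes}\label{sec:lower}

For a nonempty set $X$ of leaves of $T$, the \emph{restriction} of $T$ to $X$ is the tree on the nodes $\nca(u,v)$, for $u,v\in X$, with the ancestor relation inherited from $T$. Let $m(S,T)$ be the largest number of leaves in a tree that is isomorphic to a restriction of $S$ and to a restriction of $T$. The following observation is from~\cite{AHL14}.

\begin{lemma}\label{lem:shared}
In any NCA labeling scheme, at most $m(S,T)$ strings are labels of leaves in both $S$ and $T$.
\end{lemma}

\begin{proof}
Restrict both trees to the leaves with shared labels. Applying the decoder to pairs of these labels gives the labels of all nodes of either restriction. Labels within a tree are distinct, so matching equal labels is a bijection between the two restrictions. It preserves $\nca$, because the same decoder computes $\nca$ in both.
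\end{proof}

For integers $x,y\ge1$, the \emph{$(x,y)$-comb} is the tree with $x$ inner nodes that lie on a path starting at the root and have $y+1$ children each. It has $xy+1$ leaves. These are the caterpillars of~\cite{GL17}, with shifted parameters. For an $(x,y)$-comb $g$ and an $(x',y')$-comb $h$, put
\[
\kappa(g,h)=\min\{x,x'\}\cdot\min\{y,y'\}+1\ge2.
\]
A common restriction of $g$ and $h$ has at most $\min\{x,x'\}$ inner nodes, each with at most $\min\{y,y'\}+1$ children. Hence $m(g,h)\le\kappa(g,h)$.

Let $g\circ S$ be the tree obtained from $g$ by replacing every leaf with a copy of $S$. A tree of the form $g_1\circ g_2\circ\ldots\circ g_k$, with all $g_i$ combs, is called \emph{layered}. For $k=0$ this is a single node.

\begin{lemma}\label{lem:recurrence}
For all combs $g,h$ and all trees $S,T$,
\[
m(g\circ S,\,h\circ T)\le m(S,\,h\circ T)+m(g\circ S,\,T)+(\kappa(g,h)-2)\,m(S,T).
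\]
\end{lemma}

\begin{proof}
Fix a common restriction $Z$ of $g\circ S$ and $h\circ T$. Partition its leaves into nonempty \emph{$g$-parts} according to the copy of $S$ that contains them, and into \emph{$h$-parts} according to the copy of $T$. Every part is the set of all leaves below some node of $Z$, so any two parts are nested or disjoint. The inclusion-maximal parts therefore partition the leaves of $Z$.

Choose one leaf from each maximal part. The chosen leaves lie in distinct copies of $S$ and in distinct copies of $T$, so they induce a common restriction of $g$ and $h$. Hence there are at most $\kappa(g,h)$ maximal parts. Each is of one of three kinds.
\begin{enumerate}
\item It is both a $g$-part and an $h$-part. Then its size is at most $m(S,T)$.
\item It is a $g$-part containing at least two $h$-parts. Then its size is at most $m(S,h\circ T)$.
\item It is an $h$-part containing at least two $g$-parts. Then its size is at most $m(g\circ S,T)$.
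\end{enumerate}
A part of the second kind consists of all leaves of $Z$ below an inner node of $h$. These inner nodes lie on one path, so two such parts cannot be disjoint. Thus there is at most one maximal part of the second kind, and symmetrically at most one of the third. As $m(S,T)$ is at most each of the other two bounds, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $0<\gamma<1/2$. Suppose that there are weights $w_g\ge0$ on combs such that
\begin{equation}\label{eq:weights}
2\sum_g w_g+\sum_{g,h}w_gw_h\,(\kappa(g,h)-2)\le1\qquad\text{and}\qquad\sum_g w_g\lv{g}^\gamma>1.
\end{equation}
Then every NCA labeling scheme for trees on $n$ nodes uses a label of length at least $(2-2\gamma)\log n-\Oh(1)$. If all combs of positive weight are binary, this holds already for binary trees.
\end{lemma}

\begin{proof}
Keep finitely many combs and scale their weights down so that the second sum equals~1. The first inequality is preserved. Choose a random comb by taking $g$ with probability $w_g\lv{g}^\gamma$, and let $K$ be the largest possible value of $\lv{g}$.

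For real $N>1/K$ we define a random layered tree $T_N$. If $N\le1$, it is a single node. Otherwise it is $g\circ T_{N/\lv{g}}$, where $g$ is a random comb and the remaining choices are independent. All leaves of $g$ receive the same tree. By induction, $N\le\lv{T_N}<KN$.

Let $f(N,N')$ be the expectation of $m(T_N,T'_{N'})$, for two independent trees. We claim that
\[
f(N,N')\le(K^2NN')^\gamma\qquad\text{for all }N,N'>1/K.
\]
If $N\le1$ or $N'\le1$, then $f(N,N')=1$ and the claim holds. Otherwise, by Lemma~\ref{lem:recurrence} and induction, with $g$ and $h$ independent random combs,
\begin{align*}
f(N,N')&\le\E\Big[f\big(\tfrac{N}{\lv{g}},N'\big)+f\big(N,\tfrac{N'}{\lv{h}}\big)+(\kappa(g,h)-2)\,f\big(\tfrac{N}{\lv{g}},\tfrac{N'}{\lv{h}}\big)\Big]\\
&\le(K^2NN')^\gamma\Big(2\sum_g w_g+\sum_{g,h}w_gw_h\,(\kappa(g,h)-2)\Big)\le(K^2NN')^\gamma.
\end{align*}

Take $N=n/(2K)$. The tree $T_N$ is reduced, so it has fewer than $n$ nodes. Extend it to exactly $n$ nodes by a path above the root, which changes none of its restrictions, and label it with the given scheme. For a string $\sigma$, let $p_\sigma$ be the probability that $\sigma$ is the label of a leaf. Then $\sum_\sigma p_\sigma\ge N$. The sum $\sum_\sigma p_\sigma^2$ is the expected number of leaf labels shared by two independent trees, so by Lemma~\ref{lem:shared} it is at most $(KN)^{2\gamma}$. By the Cauchy--Schwarz inequality, at least $N^2/(KN)^{2\gamma}=\Omega(n^{2-2\gamma})$ strings have $p_\sigma>0$.
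\end{proof}

It remains to choose the weights. In both cases we use the distribution given by $t_0=3/4$ and $t_i=2^{-i-2}$ for $i\ge1$. It satisfies $\sum_{i\ge j}t_i=2^{-j-1}$ for $j\ge1$, and therefore
\begin{equation}\label{eq:min}
\sum_{i,i'\ge0}t_it_{i'}\min\{3^i,3^{i'}\}=1+\sum_{j\ge1}(3^j-3^{j-1})\,4^{-j-1}=\frac32.
\end{equation}
Also, for $u=3^\gamma<2$,
\begin{equation}\label{eq:power}
\sum_{i\ge1}t_i\,3^{i\gamma}=\frac{u}{4(2-u)}.
\end{equation}
Note that $\kappa(g,h)-2=0$ whenever $g$ or $h$ is the $(1,1)$-comb. So this comb can be included in the double sum of~\eqref{eq:weights} with any weight, without changing the value.

\subsection{Binary Trees}

Let $\gamma=0.425$, and give the $(3^i,1)$-comb weight $t_i$ for every $i\ge1$. By~\eqref{eq:min}, the first expression in~\eqref{eq:weights} equals $2\cdot\frac14+(\frac32-1)=1$.

For the second, we bound $\lv{g}=3^i+1$ from below by $3^i$, except for $i=1$. Since $3^\gamma=1.59505\ldots$, formula~\eqref{eq:power} gives
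\[
\sum_g w_g\lv{g}^\gamma>0.984+\tfrac18(4^\gamma-3^\gamma)>0.984+0.025>1.
\]
Lemma~\ref{lem:moment} yields the bound $1.15\log n-\Oh(1)$.

\subsection{General Trees}

Let $\gamma=0.36$, and give the $(3^i,3^j)$-comb weight $0.61\,t_it_j$ for every $(i,j)\ne(0,0)$. By~\eqref{eq:min}, the first expression in~\eqref{eq:weights} equals
\[
2\cdot0.61\cdot\Big(1-\frac9{16}\Big)+0.61^2\cdot\Big(\frac94-1\Big)=0.998875<1.
\]

For the second, we bound $\lv{g}$ from below by $3^{i+j}$, except when $i+j$ is 1 or 2. The sums of $t_it_j$ over these two cases are $3/16$ and $7/64$. Since $3^\gamma=1.48512\ldots$, formula~\eqref{eq:power} gives $\sum_{i\ge0}t_i3^{i\gamma}>1.4711$. Furthermore, $4^\gamma-3^\gamma>0.162$ and $10^\gamma-9^\gamma>0.085$. Hence
\[
\sum_g w_g\lv{g}^\gamma>0.61\Big(1.4711^2-\frac9{16}+\frac3{16}\cdot0.162+\frac7{64}\cdot0.085\Big)>1.001.
\]
Lemma~\ref{lem:moment} yields the bound $1.28\log n-\Oh(1)$, which completes the proof of Theorem~\ref{thm:lower}.

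\section{Complexity of the Decoding}\label{sec:decoding}

Theorem~\ref{thm:upper} says nothing about the running time of the decoder. For this we use a transformation of Gawrychowski and {\L}opusza\'nski~\cite[Section~5]{GL17}. It states that if rooted trees on $n$ nodes have minor-universal trees of size $n^c$, then there is an NCA labeling scheme with labels of length $c\log n+o(\log n)$ and constant query time on a word RAM with words of $\Omega(\log n)$ bits. Its proof uses the universal trees only for sizes that tend to infinity with $n$.

Inequalities \eqref{eq:F}--\eqref{eq:B} are strict, so Lemma~\ref{lem:size} remains true for an exponent slightly below $2.311$. Thus our trees have at most $n^{2.311}$ nodes for all large $n$, and we obtain the following.

\begin{corollary}
There is an NCA labeling scheme with labels of length $2.311\log n+o(\log n)$ and constant query time.
\end{corollary}

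\appendix

\section{Layered Trees}\label{sec:separation}

\begin{proposition}
The class of layered trees with at most $n$ leaves has an NCA labeling scheme with labels of length $2.1\log n+\Oh(1)$. Every minor-universal tree for this class has $\Omega(n^{2.174})$ nodes.
\end{proposition}

\begin{proof}
Let $\tau(j)$ be the number of divisors of $j$. Since $\sum_j\tau(j)j^{-s}=\zeta(s)^2$,
\[
\sum_{x,y\ge1}(xy+1)^{-2.2}\le\zeta(2.2)^2-\sum_{j=1}^{7}\tau(j)\big(j^{-2.2}-(j+1)^{-2.2}\big)<2.222-1.226<1.
\]
So the sum of $\lv{T}^{-2.2}$ over all layered trees converges, and the class has $\Oh(n^{2.2})$ members.

Choose a prime $q=\Oh(n^{1.1})$ such that $q\ge2n$ and $q^2$ is at least the number of members. Give each member its own pair $(a,b)\in\mathbb{F}_q^2$, and number its nodes with distinct integers from $[0,2n)$. Node $i$ gets the label $(i,ai+b)$, as in Shamir's secret sharing with threshold two. Two distinct labels from one tree determine $(a,b)$, hence the whole tree, and hence the label of the NCA. For two equal labels the decoder returns that label. There are at most $2nq=\Oh(n^{2.1})$ labels.

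The second claim follows from the argument of~\cite[Section~4.2]{GL17}, which we recall to show that it needs only layered trees. Let $u(n)$ be the smallest number of leaves in a minor-universal tree for the class, and let $H$ attain it. For an $(x,y)$-comb $g$ with $\lv{g}\le n$, let $H_g$ consist of the nodes $v$ such that $g$ embeds in $H^v$. If $T\circ g$ embeds in $H$, then $T$ embeds in $H_g$. Therefore $\lv{H_g}\ge u(\lfloor n/\lv{g}\rfloor)$.

If $v$ is a leaf of $H_g$, then every embedding of $g$ in $H^v$ sends the root to $v$. So $v$ has at least $y+1$ children in $H$, and it is not a leaf of $H_{g'}$ for any $(x',y)$-comb $g'$ with $x'<x$. The number of leaves of $H$ is one more than the number of pairs $(v,y)$ such that $y\ge1$ and $v$ has at least $y+1$ children. Hence
\[
u(n)\ge1+\sum_{x,y\ge1,\ xy+1\le n}u\big(\lfloor n/(xy+1)\rfloor\big).
\]
It is shown in~\cite[Section~4.2]{GL17} that this recurrence implies $u(n)=\Omega(n^{2.174})$.
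\end{proof}

\end{document}
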